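\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lens design and imaging with the least number of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, locally, three refracting or reflecting surfaces can turn one smooth field of rays into another with a prescribed ray-to-ray correspondence if and only if a single curl condition holds. Two surfaces do not suffice. For one lens, we solve the far field problem for continuous fields and $C^1$ faces, and we characterize the imaging maps when the two exterior media are different. Finally, every smooth embedding of a closed disc in the plane is the imaging map of a finite stack of lenses.
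\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the design of optical surfaces that turn a field of directions $e=(e',e_3)$, emitted from a plane domain $\Omega$, into a given field $w$, while sending the ray that starts at $x$ to a prescribed point $Tx$ of a screen. Guti\'errez and Sabra \cite{GS} studied two cases of this problem for a single lens. In their far field problem the lower face is given, $w$ is constant and $T$ is free. For a $C^1$ field and a $C^2$ face, they obtained a parametrized upper face exactly when $\curl e'=0$ and there is no total reflection \cite[Theorem 3.1]{GS}. In their imaging problem $e$ and $w$ are vertical and $T$ is prescribed. They characterized the possible maps $T$ when the two exterior media have the same index, and gave sufficient conditions for local solutions when the indices differ \cite[Theorems 5.1 and 6.1]{GS}.

We first strengthen both results. Theorem \ref{thm:far} gives necessary and sufficient conditions for an embedded upper face when the field is merely continuous and the faces are $C^1$. In particular, the curl condition remains necessary although the ray maps cannot be differentiated. Theorem \ref{thm:one} gives a global necessary and sufficient condition for the imaging problem, whether or not the exterior indices agree. It also shows that if $\curl T\not\equiv0$, then $T$ determines the lens up to translation.

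Few maps $T$ satisfy that condition, and our main result, Theorem \ref{thm:three}, is that one more surface removes the restriction. For arbitrary smooth $e,w,T$ such that one ray can be traced, three surfaces solve the problem near that ray if and only if the identity \eqref{eq:curl} holds. This identity is necessary for any number of surfaces. When $w$ is constant it reads $\curl e'=0$, whatever $T$ is. The number three is optimal, and the same result holds for mirrors (Theorem \ref{thm:mirror}).

For vertical rays we also obtain global solutions on a closed disc. Three surfaces suffice if $DT$ has no real eigenvalues, three lenses suffice if $DT+DT^t>0$, and finitely many lenses suffice for every $T$. We do not prove a bound on this last number that is independent of $T$.

These results relate to earlier work as follows. For smooth data, the necessity of \eqref{eq:curl} is the classical theorem of Malus and Dupin in its symplectic form; see \cite{Ma}. Sufficient conditions for the far field lens to be physically realizable are given in \cite{GS2}, and lenses with a metasurface are treated in \cite{AFKST}. The reconstruction of surfaces from ray data is studied in \cite{RW} and, numerically, in \cite{BG}. The work closest to our main result concerns mirrors. Croke and Hicks \cite{CH} realized correspondences between ray bundles with four mirrors by means of the Cartan--K\"ahler theorem, which needs analytic data. In the smooth case, Plakhov, Tabachnikov and Treschev \cite{PTT} used six or seven reflections for normal families of rays. For parallel beams they used four or six, according as $T$ reverses or preserves orientation. Tabachnikov \cite{Ta} observed that a count of free functions calls for at least three mirrors in $\R^3$, and noted that the exact number was not known. Theorem \ref{thm:mirror} shows that it is three.

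Section \ref{sec:snell} fixes the notation. Sections \ref{sec:far} and \ref{sec:one} treat the far field and imaging problems for one lens. The main theorem is proved in Section \ref{sec:three}, the global results in Section \ref{sec:global}, and the results on mirrors in Section \ref{sec:mirror}.

\section{Snell's law and the optical path}\label{sec:snell}

We write $v=(v',v_3)$ for $v\in\R^3$, and $\Pi_m$ for the orthogonal projection onto $m^\perp$. In the plane, $\xi\times\eta=\xi_1\eta_2-\xi_2\eta_1$ and $\curl F=\partial_1F_2-\partial_2F_1$. Smooth means $C^\infty$. A \emph{smooth disc} is a bounded simply connected plane domain with smooth boundary.

Suppose a ray with unit direction $m$, in a medium of index $n$, meets a surface and leaves it with direction $\tilde m$ in a medium of index $\tilde n$. Snell's law says that $N=\tilde n\tilde m-nm$ is normal to the surface. Grazing rays are excluded throughout. With $c=m\cdot\tilde m$ we have
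\begin{equation}\label{eq:sign}
(N\cdot m)(N\cdot\tilde m)=(\tilde nc-n)(\tilde n-nc).
\end{equation}
For a refraction, $n\ne\tilde n$ and this product must be positive, that is, $c>\min(n/\tilde n,\tilde n/n)$. For a reflection, $n=\tilde n$ and $m\neq\tilde m$. In either case we call the turn from $m$ to $\tilde m$ \emph{admissible}, and then $m$ and $\tilde m$ are transversal to $N^\perp$.

Let $T:\Omega\to\Omega^*$ be a diffeomorphism of plane domains, let $e,w$ be unit fields on $\Omega,\Omega^*$ with $e_3,w_3>0$, and let $a>0$. Consider $k$ surfaces separating media of indices $n_0,\dots,n_k$, parametrized by embeddings $X_1(x),\dots,X_k(x)$. Put
\[
X_0=(x,0),\quad X_{k+1}=(Tx,a),\quad m_j=\frac{X_{j+1}-X_j}{|X_{j+1}-X_j|},\quad N_j=n_jm_j-n_{j-1}m_{j-1}.
\]
The surfaces \emph{realize} $(e,T,w)$ if $m_0=e(x)$, $m_k=w(Tx)$, all turns are admissible, and $N_j\cdot dX_j=0$ for $1\le j\le k$. When $e=w=(0,0,1)$ we say that they realize $T$. The system is \emph{unobstructed} if the surfaces are disjoint and each ray meets them only at its $k$ turning points, once each.

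The optical length $L=\sum_{j=0}^k n_j|X_{j+1}-X_j|$ has differential $\sum n_jm_j\cdot(dX_{j+1}-dX_j)$. So for any $C^1$ family of broken lines with $m_0=e$ and $m_k=w\circ T$,
\begin{equation}\label{eq:dL}
dL=\theta-\sum_{j=1}^kN_j\cdot dX_j,\qquad \theta:=n_k\,w(Tx)\cdot dX_{k+1}-n_0\,e(x)\cdot dX_0 .
\end{equation}
If the surfaces realize $(e,T,w)$, then $\theta$ is closed, that is,
\begin{equation}\label{eq:curl}
n_0\,\curl e'(x)=n_k\,\det DT(x)\,(\curl w')(Tx).
\end{equation}
Conversely, if $dL=\theta$ and Snell's law holds on all the surfaces but one, then by \eqref{eq:dL} it holds on the remaining one.

\section{Refraction of a continuous field $e(x)$}\label{sec:far}

Let $n_1>n_0,n_2$, let $w$ be a fixed unit vector, and let $e$ be a continuous unit field on a domain $\Omega$, with $e_3>0$. The ray from $(x,0)$ meets a given $C^1$ surface $\sigma_1$ transversally at $P(x)=(x,0)+r(x)e(x)$, where $r>0$ is continuous and $P$ is injective. Let $m(x)$ be the refracted direction.

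An \emph{upper face} is a $C^1$ surface $\sigma_2=Q(\Omega)$, where $Q=P+d\,m$ and $d>0$ is continuous, that refracts the ray from $x$ into $w$ at $Q(x)$, with different rays leaving along different lines.

\begin{theorem}\label{thm:far}
An upper face exists if and only if
\begin{enumerate}
\item[(i)] $m\cdot w>n_2/n_1$ in $\Omega$;
\item[(ii)] $e'=Dh$ for some $h\in C^1(\Omega)$;
\item[(iii)] for some constant $C$, the function
\begin{equation}\label{eq:d}
d_C=\frac{C+n_2\,w\cdot P-n_0(h+r)}{n_1-n_2\,w\cdot m}
\end{equation}
is positive and $\Pi_wQ_C$ is injective, where $Q_C=P+d_C\,m$.
\end{enumerate}
The upper faces are exactly the sets $Q_C(\Omega)$ with $C$ as in {\rm(iii)}, and each is a $C^1$ graph over an open subset of $w^\perp$.
\end{theorem}

If $\Omega$ is simply connected, (ii) says that $\curl e'=0$ in the sense of distributions. Formula \eqref{eq:d} is the one in \cite{GS}. Its derivation there differentiates $P$ and $Q$, which are now only continuous. We use instead the stability of homologically nontrivial critical values, an idea familiar from generating functions \cite{Vi}; see \cite{HLS} for related results on continuous Lagrangian graphs.

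\begin{lemma}\label{lem:crit}
Let $U,V\subset\R^2$ be open and $\Phi\in C^1(U\times V)$. Suppose that $D_xD_y\Phi$ exists and is continuous and invertible, and that $\{D_y\Phi=0\}$ is the graph of a continuous injective map $Y:U\to V$. Then $g(x)=\Phi(x,Y(x))$ is $C^1$ and $Dg(x)=(D_x\Phi)(x,Y(x))$.
\end{lemma}

\begin{proof}
Fix $x_0$, and put $y_0=Y(x_0)$, $c=g(x_0)$, $f_x=\Phi(x,\cdot)$ and $f=f_{x_0}$. After subtracting a linear function of $x$, we may assume $D_x\Phi(x_0,y_0)=0$. We must show that $Dg(x_0)=0$.

By invariance of domain, $Y$ is a homeomorphism onto an open set. Near $y_0$,
\[
Df(y)=D_y\Phi(x_0,y)-D_y\Phi(Y^{-1}(y),y)=M(y)\,(x_0-Y^{-1}(y)),
\]
with $M$ continuous and invertible. So the only zero $y_0$ of $Df$ has index $\pm1$.

Let $\eps>0$. Choose a closed disc $B$ centered at $y_0$ such that $|D_x\Phi|\le\eps$ on $B$ for $x$ near $x_0$. The set $\{f=c\}\setminus\{y_0\}$ is a one-dimensional $C^1$ manifold. By Sard's theorem for the function $|y-y_0|$ on it, we may take $\partial B$ transversal to it. Then there is $\eta>0$ such that, for $x$ near $x_0$, $f_x|_{\partial B}$ has no critical value in $I=[c-\eta,c+\eta]$. Write $B_x^s=\{y\in B:f_x(y)\le s\}$ and $B^s=B^s_{x_0}$. We need two facts.

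(A) If $[s,s']\subset I$ does not contain $g(x)$, then $B_x^s$ is a deformation retract of $B_x^{s'}$. Indeed, a partition of unity gives a smooth vector field, tangent to $\partial B$, along which $f_x$ has negative derivative on $\{s\le f_x\le s'\}$.

(B) For $0<\delta\le\eta$, the Euler characteristics of $B^{c+\delta}$ and $B^{c-\delta}$ differ by $\pm1$. To see this, replace $f$ by a smooth Morse function that is $C^1$ close to it. Since $c\pm\delta$ are regular values of $f$ and of $f|_{\partial B}$, the two sets keep their homotopy types. The new critical points are near $y_0$ and have values in $(c-\delta,c+\delta)$. By Morse theory the difference is the sum of the signs of their Hessian determinants, which is the index of $Df$ at $y_0$.

Now let $x\neq x_0$ be so near $x_0$ that $\delta=\eps|x-x_0|\le\eta/3$. Since $|f_x-f|\le\delta$ on $B$,
\[
B^{c-3\delta}\subset B_x^{c-2\delta}\subset B^{c-\delta}\subset B^{c+\delta}\subset B_x^{c+2\delta}\subset B^{c+3\delta}.
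\]
Let $\mathcal H_1\to\dots\to \mathcal H_6$ be the induced maps on total homology. Suppose $|g(x)-c|>2\delta$. By (A), the maps $\mathcal H_1\to \mathcal H_3$, $\mathcal H_2\to \mathcal H_5$ and $\mathcal H_4\to \mathcal H_6$ are isomorphisms. The first two show that $\mathcal H_2\to \mathcal H_3$ is bijective, and the last two that $\mathcal H_4\to \mathcal H_5$ is. So $\mathcal H_3\to \mathcal H_4$ is an isomorphism, contrary to (B). Hence $|g(x)-g(x_0)|\le2\eps|x-x_0|$.
\end{proof}

The next lemma is the Malus--Dupin theorem for $C^1$ surfaces.

\begin{lemma}\label{lem:malus}
Let $P\mapsto Q(P)\ne P$ be a homeomorphism between $C^1$ surfaces $\Sigma$ and $\tilde\Sigma$, such that $m=(Q(P)-P)/|Q(P)-P|$ is transversal to both. Let $n>0$, and let $\psi,\tilde\psi$ be functions with $\tilde\psi(Q(P))=\psi(P)+n|Q(P)-P|$. Then $\psi$ is $C^1$ with $d\psi=n\,m\cdot dP$ if and only if $\tilde\psi$ is $C^1$ with $d\tilde\psi=n\,m\cdot dQ$.
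\end{lemma}

\begin{proof}
Reversing the rays exchanges the two statements, so assume the second. In $C^1$ coordinates near a pair $(P_0,Q(P_0))$, let $\Phi(P,Q)=\tilde\psi(Q)-n|Q-P|$. Write $Q=Q(P_1)$. Then $D_Q\Phi=0$ means that $(Q-P)/|Q-P|$ and $m(P_1)$ have the same component tangent to $\tilde\Sigma$. Both unit vectors are close to the transversal vector $m(P_0)$, so they are then equal. Thus $P$ and $P_1$ lie on one line with direction close to $m(P_0)$, and transversality to $\Sigma$ gives $P=P_1$. So $\{D_Q\Phi=0\}$ is locally the graph of $Q(\cdot)$.

The mixed derivative of $\Phi$ is continuous. At $(P_0,Q(P_0))$ it is the pairing $n\,\Pi_m\xi\cdot\Pi_m\eta/|Q-P|$ of the two tangent planes, which is nondegenerate by transversality. Lemma \ref{lem:crit} now gives $d\psi=D_P\Phi=n\,m\cdot dP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Suppose an upper face exists. Then (i) holds by \eqref{eq:sign}. By invariance of domain, $P$ and $Q$ are homeomorphisms of $\Omega$ onto open subsets of $\sigma_1$ and $\sigma_2$. By Snell's law, the function $n_2w\cdot Q$ on $\sigma_2$ has differential $n_1m\cdot dQ$. By Lemma \ref{lem:malus}, $\psi=n_2w\cdot Q-n_1d$ is a $C^1$ function on $P(\Omega)$, with differential $n_1m\cdot dP=n_0e\cdot dP$. Applying the lemma between the source plane and $\sigma_1$, we find that $h=\psi/n_0-r$ is $C^1$ in $x$, with $Dh=e'$. Solving for $d$ gives $d=d_0$. This proves (ii) and (iii); another choice of $h$ only changes $C$.

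Conversely, assume (i)--(iii). By Lemma \ref{lem:malus}, $\psi=n_0(h+r)$ is a $C^1$ function on $P(\Omega)$ with $d\psi=n_1m\cdot dP$. Write points of space as $X=y+zw$ with $y\in w^\perp$, and put $\mu=(X-P)/|X-P|$. The equation
\begin{equation}\label{eq:oval}
\psi(P)+n_1|X-P|-n_2\,w\cdot X=C
\end{equation}
holds at $(X,P)=(Q_C(x),P(x))$. Near such a pair, (i) allows us to solve it as $z=\Phi(y,P)$, with $\Phi\in C^1$ and
\[
D_P\Phi=\frac{n_1(\mu-m)\cdot dP}{n_1\,\mu\cdot w-n_2}.
\]
This vanishes exactly when $\mu=m$, that is, when $X=Q_C$. By (iii), $\{D_P\Phi=0\}$ is therefore locally the graph of a continuous injective map $y\mapsto P$.

The mixed derivative $D_yD_P\Phi$ is continuous. On this graph it is a nonzero multiple of the pairing $\Pi_m\xi\cdot\Pi_m\eta$ between $(n_1m-n_2w)^\perp$ and the tangent plane of $\sigma_1$, so it is invertible. By Lemma \ref{lem:crit}, $Q_C(\Omega)$ is the graph of a $C^1$ function with gradient $D_y\Phi$. It is thus tangent at $Q_C$ to the surface \eqref{eq:oval} with $P$ fixed, whose normal there is $n_1m-n_2w$. This is Snell's law.
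\end{proof}

\subsection{Example}
Self-intersections are discussed in \cite[Remark 3.4]{GS}. In fact (iii) can fail for every $C$, even for smooth data. Let $e=w=(0,0,1)$ and $n_0>n_2$, so that (i) and (ii) hold. Let $\sigma_1$ be the graph, over a square, of a function $u(x_1)$ with an interior maximum and an interior minimum whose values differ by $1$. At these points the first component of $Q_C$ has $x_1$-derivative $1-(1-n_0/n_1)d_Cu''$. Suppose $d_C>0$. Then this derivative is positive at the maximum. At the minimum $d_C>(n_0-n_2)/(n_1-n_2)$, so the derivative is negative if $u''$ is large there. Then $\Pi_wQ_C$ is not injective.

\section{Solution of the imaging problem with one lens}\label{sec:one}

Let $n_1>n_0,n_2$, let $\Omega$ be a smooth disc, let $T:\overline\Omega\to\R^2$ be a $C^1$ embedding, and put $Sx=Tx-x$. The rays enter and leave vertically. A lens realizing $T$ has faces $X_1=(x,u(x))$ and $X_2=(Tx,u(x)+\zeta(x))$, with $u,\zeta\in C^1(\overline\Omega)$. It can be translated vertically, and we place the screen above it. We call $\zeta$ the thickness, and set
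\[
d=\sqrt{\zeta^2+|S|^2},\qquad R_0=n_1\zeta-n_0d,\qquad R_2=n_1\zeta-n_2d,\qquad\rho=n_1d-n_2\zeta .
\]
The turns are admissible exactly when $R_0,R_2>0$. On this range $\partial\rho/\partial\zeta=R_2/d>0$. So we may regard $\zeta$, $R_0$, $R_2$ and
\[
F(x,\rho)=n_1S/R_0
\]
as $C^1$ functions of $(x,\rho)$. Fix $x_0\in\Omega$ and a diffeomorphism $\chi$ of the closed unit disc onto $\overline\Omega$ with $\chi(0)=x_0$. Put $\gamma(\tau,\vartheta)=\chi(\tau\cos\vartheta,\tau\sin\vartheta)$.

\begin{theorem}\label{thm:one}
A lens realizing $T$ with thickness $\zeta_0$ at $x_0$ exists if and only if, for every $\vartheta$, the solution of
\begin{equation}\label{eq:ode}
\rho_\tau=(n_0-n_2)\,F(\gamma,\rho)\cdot\gamma_\tau
\end{equation}
with the initial value corresponding to $\zeta_0$ exists in the admissible range for $0\le\tau\le1$ and satisfies
\begin{equation}\label{eq:id}
2R_0R_2\,\curl S=(n_1^2-n_0n_2)\;S\times D|S|^2 .
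\end{equation}
The lens is then unique up to vertical translation. The possible values of $\zeta_0$ are as follows.
\begin{enumerate}
\item[(a)] If $\curl S\not\equiv0$, choose $x_0$ with $\curl S(x_0)\ne0$. Then at $x_0$ we must have $S\neq0$ and
\[
\lambda:=\frac{(n_1^2-n_0n_2)\,S\times D|S|^2}{2|S|^2\curl S}>0,
\]
and the only possible thickness is $\zeta_0=c\,|S|/\sqrt{1-c^2}$, where $c$ is the larger root of
\begin{equation}\label{eq:c}
(n_1c-n_0)(n_1c-n_2)=\lambda(1-c^2).
\end{equation}
\item[(b)] If $\curl S\equiv0$, a lens exists if and only if $S\times D|S|^2\equiv0$. In that case one exists for every sufficiently large $\zeta_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $N_1=(n_1S,R_0)/d$, Snell's law on the first face reads $Du=-F$. In \eqref{eq:dL} we have $\theta=0$ and $L=\rho+(n_0-n_2)u+n_2a$. So the lens realizes $T$ exactly when
\begin{equation}\label{eq:system1}
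Du=-F(x,\rho),\qquad D\rho=(n_0-n_2)F(x,\rho).
\end{equation}
With $\rho$ held fixed, $n_1D_xd=n_2D_x\zeta$ and $2d\,D_xd=2\zeta D_x\zeta+D|S|^2$. Hence
\[
D_x\zeta=-\frac{n_1D|S|^2}{2R_2},\qquad D_xR_0=-\frac{(n_1^2-n_0n_2)D|S|^2}{2R_2},
\]
and
\[
\curl_xF=\frac{n_1}{2R_0^2R_2}\Big(2R_0R_2\curl S-(n_1^2-n_0n_2)\,S\times D|S|^2\Big).
\]
Both $F$ and $F_\rho$ are multiples of $S$. So if $\rho$ solves the second equation in \eqref{eq:system1}, then
\begin{equation}\label{eq:total}
\curl\,[F(x,\rho(x))]=\curl_xF+D\rho\times F_\rho=\curl_xF .
\end{equation}
Thus \eqref{eq:system1} implies \eqref{eq:ode} and \eqref{eq:id}. Uniqueness follows from \eqref{eq:ode}.

Conversely, the solutions of \eqref{eq:ode} define a function $\rho\in C^1(\overline\Omega)$, by differentiable dependence on parameters. Let $E=\rho_\vartheta-(n_0-n_2)F\cdot\gamma_\vartheta$. The variational equation of \eqref{eq:ode} and $F\times F_\rho=0$ give
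\[
E_\tau=(n_0-n_2)\big[(F_\rho\cdot\gamma_\tau)E-(\curl_xF)\,\gamma_\tau\times\gamma_\vartheta\big],\qquad E|_{\tau=0}=0.
\]
By \eqref{eq:id}, $E=0$, and so the second equation in \eqref{eq:system1} holds. By \eqref{eq:total}, the first can then be solved for $u$.

In case (a), \eqref{eq:id} forces $S(x_0)\neq0$ and $\lambda>0$, and it becomes \eqref{eq:c} with $c=\zeta/d$. The quotient $(n_1c-n_0)(n_1c-n_2)/(1-c^2)$ increases from $0$ to $\infty$ on the admissible interval $\max(n_0,n_2)/n_1<c<1$. So exactly one root, the larger, is admissible.

In case (b), \eqref{eq:id} reduces to $S\times D|S|^2=0$, whatever $\rho$ is. Also $F=O(1/\rho)$ as $\rho\to\infty$, uniformly in $x$. So solutions of \eqref{eq:ode} with large initial value exist and stay admissible on $[0,1]$.
\end{proof}

\begin{remark}\label{rem:two}
The derivation of \eqref{eq:id} is local and uses only $R_0R_2\ne0$. So \eqref{eq:id} holds for any two surfaces realizing $T$, refracting or reflecting, with any indices. In particular $\curl S=0$ at every fixed point of $T$. Hence no two surfaces realize a rotation by $\pi/2$ near its center.
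\end{remark}

\subsection{Example}
The maps in \cite[Theorem 6.1]{GS} belong to case (b), which gives a global solution for them. Case (a) also occurs. Let $\Omega$ be the unit disc and $u=1+\eps(x_1^2+2x_2^2)$, and construct the upper face by \eqref{eq:d} with a fixed large $C$. For small $\eps>0$ the resulting map $T$ is $C^1$ close to the identity, so it is an embedding. If $\curl S\equiv 0$, then \eqref{eq:id} and \eqref{eq:system1} would make $|S|$ and $\rho$ constant on the level curves of $u$. The same would then hold for $|Du|=n_1|S|/R_0$, which is false.

\section{Solution of the imaging problem with three surfaces}\label{sec:three}

We return to general fields $e$ and $w$, as in Section \ref{sec:snell}. The indices $n_0,\dots,n_3$ are arbitrary, subject to $n_j\neq n_{j-1}$.

\begin{theorem}\label{thm:three}
Let $e,w,T$ be smooth and $x_0\in\Omega$. Suppose that $(x_0,0)$ is joined to $(Tx_0,a)$ by a simple broken line with three admissible turns, with initial direction $e(x_0)$ and final direction $w(Tx_0)$. Then $(e,T,w)$ is realized near $x_0$ by an unobstructed system of three smooth refracting surfaces if and only if \eqref{eq:curl} holds near $x_0$.
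\end{theorem}

The hypothesis asks only that the single ray from $x_0$ can reach its target. For vertical fields it holds whenever $|Tx_0-x_0|/a$ is small, and \eqref{eq:curl} is automatic. So every smooth $T$ is then realized locally. By Remark \ref{rem:two}, the number three cannot be lowered.

We will reduce the problem to a system for two scalar functions,
\begin{equation}\label{eq:pde}
Dt=\Gamma(x,s,t,Ds),
\end{equation}
whose type is determined by the matrix $K=\partial_q\Gamma(x,s,t,q)$. The system can be solved when $K$ has distinct eigenvalues, and we will show that moving the middle turning point always achieves this. We begin with two lemmas on \eqref{eq:pde}.

\begin{lemma}\label{lem:ell}
Let $B$ be a smooth disc. Let $\Gamma_\eps(x,s,t,q)$, $x\in\overline B$, be smooth in all variables including $\eps$. Suppose $\Gamma_0=K(x)q+g(x)$, where $K(x)$ has no real eigenvalues on $\overline B$. Then every smooth solution on $\overline B$ of $Dt=\Gamma_0$ is the limit in $C^{2,1/2}(\overline B)$, as $\eps\to0$, of solutions of $Dt=\Gamma_\eps(x,s,t,Ds)$ that are smooth in $B$.
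\end{lemma}

\begin{proof}
The map $(\eps,s,t)\mapsto Dt-\Gamma_\eps(x,s,t,Ds)$ is $C^1$ from $\R\times(C^{2,1/2})^2$ to $C^{1,1/2}$, near the given solution. At $\eps=0$ its derivative in $(s,t)$ is $(\sigma,\tau)\mapsto D\tau-KD\sigma$.

The operator $\curl(KD\sigma)$ has symbol $\xi\times K\xi\neq0$ for $\xi\ne0$, and has no zero order term. So for $f\in C^{1,1/2}$, the Dirichlet problem $\curl(KD\sigma+f)=0$, $\sigma|_{\partial B}=0$, has a unique solution in $C^{2,1/2}$ \cite[Theorem 6.14]{GT}. Then $KD\sigma+f=D\tau$ for a unique $\tau$ of mean zero. This gives a bounded right inverse of the derivative, and the implicit function theorem gives the solutions.

Taking the curl of the system and substituting $Dt=\Gamma_\eps$ gives an elliptic equation $\sum a^{ij}s_{ij}=b$, with $a^{ij}$ and $b$ smooth functions of $(x,s,t,Ds)$. Interior Schauder regularity for this equation, alternated with $Dt=\Gamma_\eps$, shows that $s$ and $t$ are smooth.
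\end{proof}

\begin{lemma}\label{lem:loc}
Let $\Gamma$ be smooth near $(x_0,s_0,t_0,q_0)$, and suppose that $K=\partial_q\Gamma$ has distinct eigenvalues at this point. Then there are symmetric matrices $H_0,H_1$, with $\det H_1\neq0$, such that the following holds for each $\lambda\in\R$. System \eqref{eq:pde} has smooth solutions near $x_0$ with $(s,t,Ds,D^2s)(x_0)$ arbitrarily close to $(s_0,t_0,q_0,H_0+\lambda H_1)$.
\end{lemma}

\begin{proof}
Take $x_0=0$ and let $p_0=\Gamma(0,s_0,t_0,q_0)$. Let $M$ be the derivative at $0$ of $x\mapsto\Gamma(x,s_0+q_0\cdot x,t_0+p_0\cdot x,q_0)$. Since $K$ is not scalar, the skew part of $KH$ is a nonzero linear function of the symmetric matrix $H$. So $KH_0+M$ is symmetric for some symmetric $H_0$. Let $v_1,v_2$ be independent eigenvectors of $K$, real or complex conjugate. Then $H_1=v_1v_1^t+v_2v_2^t$ is real and invertible, and $KH_1$ is symmetric. With $H=H_0+\lambda H_1$, the polynomials
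\[
s^*=s_0+q_0\cdot x+\tfrac12x\cdot Hx,\qquad t^*=t_0+p_0\cdot x+\tfrac12x\cdot(KH+M)x
\]
solve \eqref{eq:pde} up to an error $O(|x|^2)$.

Suppose the eigenvalues are not real. Substitute
\[
x=\eps\xi,\qquad s=s_0+q_0\cdot x+\eps^2\sigma(\xi),\qquad t=t_0+p_0\cdot x+\eps^2\tau(\xi).
\]
The system becomes $D\tau=(\Gamma-p_0)/\eps$. The right side extends smoothly to $\eps=0$, where it equals $KD\sigma+M\xi$. The quadratic parts of $s^*,t^*$ solve this limit system, so Lemma \ref{lem:ell} on the unit disc gives the result.

Suppose the eigenvalues are real. Rotate coordinates so that $(0,1)$ is not an eigenvector. Then \eqref{eq:pde} can be solved for the $x_2$-derivative of $U=(s,t)$, as $U_{x_2}=G(x,U,V)$ with $V=U_{x_1}$. At the base point, $\mu$ is an eigenvalue of $G_V$ exactly when $(1,\mu)$ is an eigenvector of $K$. So $G_V$ has distinct real eigenvalues nearby. Consider the quasilinear system
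\[
U_{x_2}=G(x,U,V),\qquad V_{x_2}=G_VV_{x_1}+G_UV+G_{x_1},
\]
with $U=(s^*,t^*)$ and $V=U_{x_1}$ on $x_2=0$. Its principal matrix $\operatorname{diag}(0,G_V)$ is smoothly diagonalizable over $\R$. For such systems the Cauchy problem with smooth data has a smooth local solution; see \cite[Chapter V]{CoH} or \cite[Chapter 16]{Tay}. Since $(V-U_{x_1})_{x_2}=G_U(V-U_{x_1})$, we get $V=U_{x_1}$, so $U$ solves \eqref{eq:pde}. The equation and the data determine the derivatives of $U$ at $0$ up to order two, and these are those of $(s^*,t^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Necessity was shown in Section \ref{sec:snell}. Assume \eqref{eq:curl}, and write $w$ for $w\circ T$. The hypothesis on the broken line persists if $X_2$ is moved slightly, or if $X_1,X_3$ are moved slightly along the incident and outgoing rays.

\emph{Step 1: reduction to \eqref{eq:pde}.} Write $X_1=X_0+se$ and $X_3=X_4-tw$. Snell's law at $X_1$ and $X_3$ is equivalent to
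\[
Ds=\alpha(x,s,X_2):=-\frac{N_1\cdot(dX_0+s\,de)}{N_1\cdot e},\qquad
Dt=\beta(x,t,X_2):=\frac{N_3\cdot(dX_4-t\,dw)}{N_3\cdot w}.
\]
At $x_0$ define linear maps $E_1:\R^2\to N_1^\perp$ and $E_3:\R^2\to N_3^\perp$ by
\[
E_1=dX_0+s\,de+e\otimes\alpha,\qquad E_3=dX_4-t\,dw-w\otimes\beta .
\]
The maps $J_1=\Pi_eE_1:\R^2\to e^\perp$ and $J_3=\Pi_wE_3:\R^2\to w^\perp$ do not depend on $X_2$. Their determinants are polynomials in $s$ and in $t$, which are nonzero at $0$ because $e_3,w_3>0$. After moving $X_1$ and $X_3$ slightly, we may assume that $J_1,J_3$, and hence $E_1,E_3$, are invertible.

Differentiate with respect to $X_2$ in a direction $\xi$. The derivatives of $N_1$ and $N_3$ are positive multiples of $\Pi_{m_1}\xi$ and $\Pi_{m_2}\xi$. So the derivatives of $\alpha$ and $\beta$ are, up to nonzero constant factors,
\begin{equation}\label{eq:A}
A_1\xi=E_1^t\,\Pi_{m_1}\xi,\qquad A_3\xi=E_3^t\,\Pi_{m_2}\xi .
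\end{equation}
The derivative of $L$ is $-N_2\cdot\xi$. Since $m_1$ is transversal to $N_1^\perp$ and $N_2^\perp$, the restriction of $A_1$ to $N_2^\perp$ is invertible.

By \eqref{eq:curl}, $\theta=d\Lambda$ near $x_0$, and we take $\Lambda(x_0)$ to be the optical length of the broken line. By the implicit function theorem, the equations $\alpha=q$ and $L=\Lambda(x)$ define a smooth map $X_2=Z(x,s,t,q)$, with $\partial_qZ$ injective. Put $\Gamma=\beta(x,t,Z)$. For any solution of \eqref{eq:pde}, Snell's law holds at $X_1$ and $X_3$, and then at $X_2$ by \eqref{eq:dL}. Moreover,
\begin{equation}\label{eq:K}
K=\partial_q\Gamma\ \text{ is a nonzero multiple of }\ A_3\,(A_1|_{N_2^\perp})^{-1}.
\end{equation}

\emph{Step 2: the eigenvalues of $K$ can be made distinct.} Keep $x_0,X_1,X_3$ fixed, and let $X_2$ range over the whole connected set $\R^3\setminus\{X_1,X_3\}$, including positions that are not admissible. Let $a_1,a_2$ be the columns of $(N_1\cdot e)\Pi_{m_1}E_1$, and $b_1,b_2$ those of $(N_3\cdot w)\Pi_{m_2}E_3$. These vectors are real analytic in $X_2$ on this set. So are the coefficients of
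\[
\det(\mu a_1+b_1,\ \mu a_2+b_2,\ N_2)=c_2\mu^2+c_1\mu+c_0 .
\]
For admissible $X_2$, \eqref{eq:K} shows that the roots of this polynomial are the eigenvalues of $K$, up to a common nonzero factor. It therefore suffices to show that $c_1^2-4c_0c_2$ does not vanish identically, since it is then nonzero on a dense set.

The cross product of the columns of $E_1$ is parallel to $N_1$, and its component along $e$ is $\det J_1$. Using $\Pi_m\xi\times\Pi_m\eta=((\xi\times\eta)\cdot m)\,m$, we get
\[
c_2=\det J_1\,(N_1\cdot e)(N_1\cdot m_1)(N_2\cdot m_1).
\]
In the same way, $c_0=\det J_3\,(N_3\cdot w)(N_3\cdot m_2)(N_2\cdot m_2)$. Thus
\[
c_0c_2=\det J_1\,\det J_3\,\prod_{j=1}^3(N_j\cdot m_{j-1})(N_j\cdot m_j).
\]
For the given broken line, each of the three factors in the product is positive. Now let $X_2$ tend to infinity in a direction orthogonal to $e$ and $w$. The cosines $m_{j-1}\cdot m_j$ tend to $0,-1,0$, so by \eqref{eq:sign} all three factors become negative. Hence $c_0c_2$ takes both signs, and $c_1^2-4c_0c_2>0$ somewhere.

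We may therefore move $X_2$ slightly so that $K$ has distinct eigenvalues. We carry out Step 1 for this broken line.

\emph{Step 3: the surfaces.} Apply Lemma \ref{lem:loc}. At $x_0$, $dX_2$ is the sum of $\partial_qZ\,D^2s$ and terms that depend only on $(s,t,Ds)$. Since $\partial_qZ\,H_1$ is injective, so is $dX_2(x_0)$ if we fix $\lambda$ large and then take the approximation in the lemma close enough. The maps $dX_1(x_0)$ and $dX_3(x_0)$ are close to $E_1$ and $E_3$, so they are injective too. Thus $X_1,X_2,X_3$ are smooth embeddings near $x_0$, and they realize $(e,T,w)$.

Finally, shrink the neighborhood of $x_0$. The surfaces then lie in small disjoint balls. Since the central ray passes through each turning point only once, each ball meets only the two adjacent segments of any ray. These segments are uniformly transversal to the surface, while the chords of the surface are almost tangent to it. So each segment meets the surface only at its endpoint, and the system is unobstructed.
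\end{proof}

\section{Global solutions of the imaging problem}\label{sec:global}

In this section the rays enter and leave vertically, $\Omega$ is a smooth disc, and $T:\overline\Omega\to\R^2$ is a smooth embedding. We use the following known fact. If $\mu$ is a smooth compactly supported complex function with $\sup|\mu|<1$, then the Beltrami equation
\begin{equation}\label{eq:belt}
f_{\bar z}=\operatorname{Re}(\mu f_z)
\end{equation}
has a solution that is a smooth diffeomorphism of $\mathbb C$. See \cite{AIM} for the existence and smoothness of a homeomorphic solution, and \cite{ACFJK} for the positivity of its Jacobian.

\begin{theorem}\label{thm:global}
Let $n_j\ne n_{j-1}$ for $j=1,2,3$. If $DT$ has no real eigenvalues on $\overline\Omega$, then for all large $a$ the map $T$ is realized on all of $\overline\Omega$ by an unobstructed system of three refracting surfaces. They extend to disjoint graphs of bounded smooth functions on $\R^2$, each of which is crossed once by every ray.
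\end{theorem}

\begin{proof}
Extend $T$, with the same properties, to the closure of a smooth disc $B\supset\overline\Omega$. Up to a vertical translation, we look for surfaces
\[
X_1=(x,\eps s),\qquad X_2=(y,\eps^{-1}+\eps r),\qquad X_3=(Tx,2\eps^{-1}+\eps t),
\]
where $y,r,s,t$ are functions of $x$. Then $m_1=(\eps(y-x)+O(\eps^3),\,1+O(\eps^2))$ and
\[
|X_2-X_1|=\eps^{-1}+\eps\big(r-s+\tfrac12|y-x|^2\big)+O(\eps^3),
\]
and similarly for the next segment. Snell's law at $X_1$ and $X_3$, and the condition that $L$ equal a suitable constant, become
\begin{gather*}
(n_1-n_0)Ds=n_1(x-y)+O(\eps^2),\\
(n_3-n_2)Dt=n_2\,DT^t(Tx-y)+O(\eps^2),\\
(n_0-n_1)s+(n_1-n_2)r+(n_2-n_3)t+\tfrac{n_1}2|y-x|^2+\tfrac{n_2}2|Tx-y|^2=O(\eps^2).
\end{gather*}
The errors are smooth functions of $(\eps,x,y,r,s,t)$. On bounded sets and for small $\eps$, the first and third equations determine $(y,r)$ as smooth functions of $(\eps,x,s,t,Ds)$. The second then has the form in Lemma \ref{lem:ell}, with $K$ a nonzero constant multiple of $DT^t$.

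For $\eps=0$, take $s=n_1(|x|^2/2-\varphi)/(n_1-n_0)$, so that $y=D\varphi$. Since $DT^t\,T$ is a gradient, $t$ exists if and only if $\curl(DT^tD\varphi)=0$, that is,
\begin{equation}\label{eq:lin}
\partial_2T_1\,\varphi_{11}+(\partial_2T_2-\partial_1T_1)\,\varphi_{12}-\partial_1T_2\,\varphi_{22}=0 .
\end{equation}
This is the equation for writing $T$ as a composition of two gradient maps, which was solved locally in a hyperbolic case in \cite{PTT}. Under our hypothesis it is elliptic. Write it as $\sum a^{ij}\varphi_{ij}=0$ with $(a^{ij})$ symmetric. It is then \eqref{eq:belt} for $f=\varphi_z$, with
\[
\mu=-\frac{a^{11}-a^{22}+2ia^{12}}{a^{11}+a^{22}},\qquad|\mu|<1 .
\]
Extend $\mu$ to $\mathbb C$ with compact support and $|\mu|<1$, and let $f$ be a diffeomorphism solving \eqref{eq:belt}. Since $f_{\bar z}$ is real, $f=\varphi_z$ for a real function $\varphi$. This $\varphi$ solves \eqref{eq:lin} on $\overline B$, and $D\varphi$ is a diffeomorphism.

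Lemma \ref{lem:ell} now gives solutions for small $\eps>0$, with $y\to D\varphi$ and $r$ bounded in $C^1(\overline B)$. In particular $y$ is an embedding. Snell's law at $X_2$ follows from \eqref{eq:dL}.

The three surfaces are graphs over $B$, $y(B)$ and $T(B)$ of functions that differ from $0$, $\eps^{-1}$ and $2\eps^{-1}$ by $O(\eps)$ in $C^1$. Multiply these differences by fixed cutoff functions, equal to $1$ near $\overline\Omega$, $D\varphi(\overline\Omega)$ and $T(\overline\Omega)$ respectively. We obtain disjoint entire graphs with slopes $O(\eps)$. The rays make angles $O(\eps)$ with the vertical, so each ray crosses each graph exactly once.
\end{proof}

\begin{corollary}\label{cor:stack}
Consider lenses of index $n$ in a medium of index $n_0<n$. Every smooth embedding $T$ is realized on all of $\overline\Omega$ by an unobstructed stack of finitely many lenses with smooth faces. If $DT+DT^t$ is positive definite on $\overline\Omega$, three lenses suffice.
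\end{corollary}

\begin{proof}
Placing one system above another composes their maps. Suppose $DT+DT^t>0$, and let $\Theta$ be the rotation by $\pi/2$. Since $\xi\times\Theta\,DT\xi=\xi\cdot DT\xi>0$ for $\xi\neq0$, Theorem \ref{thm:global} applies to $\Theta T$, with indices $n_0,n,n_0,n$. It also applies to $\Theta^{-1}$, with indices $n,n_0,n,n_0$. The six surfaces bound three lenses.

Every orientation preserving embedding $g$ of the closed unit disc is joined to the identity by a $C^1$-continuous path of smooth embeddings. Indeed, translate so that $g(0)=0$, pass to $Dg(0)$ through $g(\tau x)/\tau$, and use the connectedness of $GL_2^+$. So if $T$ preserves orientation, there is such a path $T_\tau$ of embeddings of $\overline\Omega$ from the identity to $T$. For a fine partition, each map $T_{\tau_{j+1}}\circ T_{\tau_j}^{-1}$ has derivative close to the identity, and is realized by three lenses.

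If $T$ reverses orientation, we also need the map $(x_1,x_2)\mapsto(x_1,-x_2)$. One thick lens realizes it on a large disc, by Theorem \ref{thm:one}(b). The slopes of its faces and the inclinations of its rays are $O(1/\zeta_0)$, so the cutoff argument above applies to it.
\end{proof}

\section{Solution of the imaging problem for reflection}\label{sec:mirror}

For mirrors all indices equal $1$, and we use the setting of \cite{PTT,Ta}. We are given two smooth families of oriented lines, $\ell(x)=X_0(x)+\R e(x)$ and $\ell^*(x)=X_4(x)+\R w(x)$, where $X_0,X_4$ are immersions transversal to the unit fields $e,w$. The ray arriving from infinity along $\ell(x)$ must leave to infinity along $\ell^*(x)$. Formula \eqref{eq:dL} holds with $\theta=w\cdot dX_4-e\cdot dX_0$, if the first and last lengths are taken with sign.

We assume that $\ell^*(x_0)$ is not $\ell(x_0)$ with reversed orientation. In that case the first or last mirror would block the ray, so no unobstructed system of three mirrors could exist.

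\begin{theorem}\label{thm:mirror}
The correspondence $\ell(x)\mapsto\ell^*(x)$ is realized near $x_0$ by an unobstructed system of three smooth mirrors if and only if $\theta$ is closed near $x_0$. In particular, this holds for every correspondence between normal families, that is, families orthogonal to a surface. Two mirrors do not suffice in general.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:dL}, and for normal families both terms of $\theta$ are closed. For vertical beams and two mirrors, Remark \ref{rem:two} gives the known condition $\curl S\equiv0$ of \cite{GS,PTT}. It remains to prove sufficiency.

Choose distinct points $X_1\in\ell(x_0)$ and $X_3\in\ell^*(x_0)$ such that $J_1,J_3$ are invertible, $X_3$ is not on the incoming half line, and $X_1$ is not on the outgoing one. Let $\mathcal U$ be the complement of the lines $\ell(x_0)$, $\ell^*(x_0)$ and $X_1X_3$. This set is connected. For $X_2\in\mathcal U$ the turns are admissible and the ray passes through each turning point once. So Steps 1 and 3 in the proof of Theorem \ref{thm:three} apply unchanged, and only Step 2 needs a new argument.

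Let $O_j$ be the linear reflection in $N_j^\perp$. It exchanges $m_{j-1}$ and $m_j$, so $\Pi_{m_j}=O_j\Pi_{m_{j-1}}$ on $N_j^\perp$. By \eqref{eq:A}, $A_1=J_1^tO_1\Pi_{m_1}$ and $A_3=J_3^tO_3O_2\Pi_{m_1}$ on $N_2^\perp$. Hence $K$ is a nonzero multiple of
\[
\tilde K=J_3^t\,O\,(J_1^t)^{-1},\qquad O=O_3O_2O_1 .
\]
The discriminant of $\tilde K$ is analytic in $X_2\in\mathcal U$. Suppose it vanishes identically. Since $Oe=w$ and $\det O=-1$, $O$ is a fixed isometry composed with a rotation about $e$ through an angle $\vartheta(X_2)$. So $\det\tilde K$ is a nonzero constant, and $\operatorname{tr}\tilde K=A\cos\vartheta+B\sin\vartheta$ with constants $A,B$. The equation $(\operatorname{tr}\tilde K)^2=4\det\tilde K$ leaves finitely many values for $\vartheta$ modulo $2\pi$. Therefore $O$ is constant on $\mathcal U$.

Consider the position $X_*=X_1+\tau e$ of the middle point, with $\tau$ large. There $m_1=e$, and $m_2$ is close to $-e$. We can choose $\tau$ so that $m_2\ne w$, since otherwise $w=-e$ and $X_3\in\ell(x_0)$, which is excluded. Let $X_2=X_*+\delta v$, with $v$ a unit vector orthogonal to $e$. For all but finitely many $v$, this point lies in $\mathcal U$ when $\delta>0$ is small. As $\delta\to0$, $O_2$ and $O_3$ have limits independent of $v$. But $N_1=\delta v/\tau+o(\delta)$, so $O_1$ tends to the reflection in $v^\perp$. Thus $O$ is not constant. This contradiction shows that $K$ has distinct eigenvalues for a dense set of $X_2\in\mathcal U$.
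\end{proof}

The stacking device of \cite{PTT} turns this into a global statement, with three reflections in place of their four or six when the two beams are disjoint.

\begin{corollary}
Let $\Omega$ be a smooth disc and $T$ a smooth embedding with $\overline\Omega\cap T(\overline\Omega)=\emptyset$. There is a finite collection of smooth mirrors that sends the vertical ray through $x$ to the vertical ray through $Tx$ by exactly three reflections, for every $x\in\Omega$ outside finitely many lines.
\end{corollary}

\begin{proof}
Near each point of $\overline\Omega$, Theorem \ref{thm:mirror} gives three mirrors. By the density statement in its proof, the middle one can be placed outside the vertical cylinders over $\overline\Omega$ and $T(\overline\Omega)$. Cut $\overline\Omega$ by a fine square grid, so that each piece lies in one of these neighborhoods, and restrict the corresponding mirrors to that piece. Translate the triples vertically into disjoint horizontal slabs. The two middle segments of a ray stay in its own slab. Its vertical parts miss the other triples, because $T$ is injective and the two cylinders are disjoint.
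\end{proof}

\section{Conclusion}

For one lens, the far field problem has been solved for continuous fields and $C^1$ faces, and the imaging maps have been characterized for equal or unequal exterior indices. With a third surface, refracting or reflecting, the only local condition left near a traceable ray is the curl condition \eqref{eq:curl}, which every optical system obeys. Globally, every smooth map of a closed disc onto another that is a diffeomorphism is produced by finitely many lenses. Whether a fixed number of connected smooth surfaces suffices for all such maps is left open.

\end{document}
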